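# Four-manifolds with harmonic Weyl tensor and constant Weyl eigenvalues

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

The Weyl tensor $W$ of a pseudo-Riemannian manifold is *harmonic* if $\operatorname{div}W=0$. All Einstein metrics have this property. Derdzinski [7] proved that an Einstein four-manifold whose curvature operator is complex-diagonalizable, with constant eigenvalues, is either locally symmetric or locally isometric to one of Petrov's Ricci-flat Lie groups.

This paper replaces the Einstein condition by harmonicity, with no algebraic assumption on the Ricci tensor. If $W$ is harmonic and complex-diagonalizable, with constant eigenvalues, then the metric is conformally flat, locally symmetric, one of Petrov's, or a specific left-invariant metric on $\mathbf R\times\mathrm{SL}(2,\mathbf R)$ (Corollary 5.2).

We also determine in which signatures it suffices to make these assumptions about the self-dual part of $W$. It suffices for Riemannian metrics: *a divergence-free $W^+$ with constant eigenvalues is parallel* (Theorem 5.1). No completeness is assumed. It suffices for Lorentzian metrics, whose two Weyl halves are conjugate, but not for neutral ones (Theorem 4.2). In the Lorentzian case we also remove diagonalizability, provided that $W$ is not nilpotent (Theorem 3.2). Nonzero nilpotent Weyl tensors are not treated.

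The closest earlier results concern Einstein or homogeneous metrics. Theorem 5.1 for Einstein metrics is Theorem 7.1 of [6]. Ferrando and Sáez [8] wrote down the structure equations for Lorentzian metrics of type I with harmonic Weyl tensor, and solved the constant-eigenvalue problem in the Ricci-flat case. Barnes [2] classified Lorentzian Einstein metrics with constant nonzero Weyl eigenvalues, the nondiagonalizable ones being those of Lewandowski [12]. Homogeneous Riemannian metrics with $\operatorname{div}W^+=0$ are studied in [4], and Lorentzian Lie groups with harmonic curvature in [10]. Recent results on compact manifolds with $\operatorname{div}W^+=0$ can be found in [5].

The models appear in §2 and the theorems in sections 3–5. Sections 6–9 deal with indefinite metrics, starting from the eigenframe method of [6], [7]. The Riemannian theorem is proved in sections 10–11, using an extension result established in the appendix.

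## §1. Preliminaries

Manifolds are connected and of class $C^\infty$. Metrics have one of the sign patterns $++++$, $--++$, $-+++$, and curvature conventions are those of [7]. The triple $(j,k,l)$ is always a cyclic permutation of $(1,2,3)$.

Let $(M,g)$ be an oriented four-manifold with scalar curvature $\mathrm s$. We complexify all tensors and extend $g=\langle\,,\rangle$ bilinearly. Vectors are identified with 1-forms, and 2-forms with skew-adjoint operators through $\alpha(u,v)=\langle\alpha u,v\rangle$. The Hodge star splits the complex 2-forms into parallel subbundles $\mathcal E^\pm$ of rank three, and $W^\pm$ denotes the restriction of $W$ to $\mathcal E^\pm$. Diagonalizability is always meant over $\mathbf C$. In the Lorentzian case $W^-$ is the conjugate of $W^+$.

We use the following standard facts; see [6] and [7, §§9–10]. An orthogonal local frame of $\mathcal E^+$, or of $\mathcal E^-$, can be normalized so that
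$$J_j^2=-\mathrm{Id},\qquad J_jJ_k=J_l=-J_kJ_j.\tag{1}$$
If $\langle e_0,e_0\rangle=1$, then $e_0$ and the $e_j=J_je_0$ are orthonormal. With $e_{ab}=e_a\wedge e_b$, etc., we have $J_j=e_{0j}+e_{kl}$, while the forms $\beta_j=e_{0j}-e_{kl}$ span the other summand. There are 1-forms $\xi_j$ with
$$\nabla J_j=\xi_l\otimes J_k-\xi_k\otimes J_l,\qquad d\xi_j+\xi_k\wedge\xi_l=-RJ_j.\tag{2}$$

For a 1-form $\xi$ and $\alpha\in\mathcal E^\pm$, the form $*(\xi\wedge\alpha)$ is a fixed nonzero multiple of $\alpha\xi$. In particular, the $dJ_j$ determine the $\xi_j$.

Elements of $\mathcal E^+$ commute with those of $\mathcal E^-$, and their products span the traceless self-adjoint operators $S$. Such an $S$ is therefore determined by the anticommutators $\{J_j,S\}$, which lie in the other summand.

Finally, $\operatorname{div}W^\pm=0$ if and only if $W^\pm$ is $d^\nabla$-closed as an $\mathcal E^\pm$-valued 2-form.

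**Remark 1.1** (Bourguignon [3]). If $\operatorname{div}W=0$, then $R$ and $W$ commute as operators on 2-forms. In fact, the Schouten tensor $\sigma$ is then a Codazzi tensor, so the cyclic sum of $R(x,y)\sigma z$ vanishes. Pair this sum with a vector $t$, skew-symmetrize in $z,t$, and use the first Bianchi identity. The result says that $R$ commutes with $x\wedge y\mapsto\sigma x\wedge y+x\wedge\sigma y$, an operator proportional to $R-W$.

## §2. The model spaces

Let $V$ be an oriented real 3-space with an indefinite inner product and its cross product $\times$. Let $F:V\to V$ be self-adjoint, with the eigenvalues $p,\ pe^{2\pi i/3},\ pe^{4\pi i/3}$, where $p\in\mathbf R\smallsetminus\{0\}$; cf. [7, §4]. Extend the inner product to $\mathbf Ru\oplus V$ by requiring that $u\perp V$ and $\langle u,u\rangle=\pm1$. Each of the next two brackets gives a Lie group with a left-invariant metric, which is neutral or, up to sign, Lorentzian.

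**Example 2.1.** Set $[u,v]=Fv$ and $[v,v']=0$ for $v,v'\in V$. These are Petrov's Ricci-flat metrics [7, Example 4.2].

**Example 2.2.** Set $[u,v]=0$ and $[v,v']=F(v\times v')$. This is the product of a line with a known conformally flat metric on $\mathrm{SL}(2,\mathbf R)$; see [11].

We verify in §8 that, in both examples, $\operatorname{div}W=0$ and each of $W^\pm$ has three distinct constant eigenvalues. Neither example is locally symmetric, and Example 2.2 is not Einstein.

**Example 2.3.** Let $K_1,K_2$ be constants with $K_1+K_2\ne0$. On a surface, consider metrics $h$ of Gaussian curvature $K_2$ and functions $H_0$, both depending on a parameter $u$. With $\dot h=\partial_uh$, assume that
$$\operatorname{tr}_h\dot h=0,\qquad\operatorname{div}_h\dot h=0,\qquad(K_2-K_1)\dot h=0,$$
and that $\Delta_hH_0+(K_2-K_1)H_0+|\dot h|^2/2$ depends on $u$ alone. Set
$$g=2\,du\,dv+(K_1v^2+H_0)\,du^2+h.$$
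Then $\operatorname{div}W=0$, and $W^+$ has the constant eigenvalues $\mathrm s/6,\,-\mathrm s/12,\,-\mathrm s/12$, where $\mathrm s=2(K_1+K_2)$; see §9.

## §3. Classification theorems in the Lorentzian case

The next two results are proved in §8 and §9, respectively.

**Theorem 3.1.** *Let $(M,g)$ be an oriented Lorentzian four-manifold with $\operatorname{div}W=0$. If $W^+$ is everywhere diagonalizable and has constant eigenvalues, then one of the following holds.*

(a) *$g$ is conformally flat.*

(b) *$g$ is locally a product of surface metrics with constant curvatures $K_1,K_2$, where $K_1+K_2\neq0$.*

(c) *$g$ is locally isometric to a metric of Example 2.1.*

(d) *$g$ is locally isometric to a metric of Example 2.2.*

**Theorem 3.2.** *Let $(M,g)$ be an oriented Lorentzian four-manifold such that $\operatorname{div}W=0$ and $W^+$ has constant eigenvalues, not all zero. Near any point at which $W^+$ is not diagonalizable, $g$ is given by Example 2.3.*

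## §4. A classification theorem in the neutral case

The following theorem makes no algebraic assumption about $W^-$.

**Theorem 4.1.** *Let $(M,g)$ be an oriented neutral four-manifold with $\operatorname{div}W=0$. Suppose that $W^+$ is everywhere diagonalizable, has constant eigenvalues, and is not parallel. Then $g$ is locally isometric to a metric of Example 2.1 or 2.2.*

The divergence hypothesis cannot be restricted to $W^+$:

**Theorem 4.2.** *There is an oriented neutral four-manifold, not locally homogeneous, on which $\operatorname{div}W^+=0$ and $W^+$ is nonparallel with three distinct constant eigenvalues.*

Both theorems are proved in §8.

## §5. The Riemannian case

**Theorem 5.1.** *If an oriented Riemannian four-manifold has $\operatorname{div}W^+=0$ and the eigenvalues of $W^+$ are constant, then $W^+$ is parallel. Thus either $W^+=0$, or the metric is locally Kähler with nonzero constant scalar curvature.*

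The proof is completed in §11. The three signatures together give the following statement, derived in §8.

**Corollary 5.2.** *A pseudo-Riemannian four-manifold whose Weyl tensor is harmonic and complex-diagonalizable, with constant eigenvalues, is conformally flat, locally symmetric, or locally isometric to one of Examples 2.1 and 2.2.*

## §6. Calculations in an eigenframe

Suppose that $WJ_j=\lambda_jJ_j$, with constants $\lambda_j$ and a local frame of $\mathcal E^+$ satisfying (1). By (2), the condition $d^\nabla W^+=0$ reads
$$(\lambda_j-\lambda_k)\,\xi_l\wedge J_k+(\lambda_l-\lambda_j)\,\xi_k\wedge J_l=0.$$
Apply $*$ and then $J_j$. We see that $\operatorname{div}W^+=0$ if and only if
$$w=(\lambda_k-\lambda_l)J_j\xi_j\quad\text{does not depend on }j.\tag{3}$$

**Remark 6.1.** Assume (3). If $\lambda_2=\lambda_3$, then $w=0$, so either $W^+=0$ or $\xi_2=\xi_3=0$. In the latter case $J_1$ is parallel and $RJ_2=0$, whence $\mathrm s=-12\lambda_2$. In both cases $W^+$ is parallel.

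Now consider any frame (1) such that $\xi_j=c_jv_j$, where $v_j=J_jw$ for some vector field $w$, and the $c_j$ are constants with
$$c_j\neq0,\qquad c_1c_2+c_2c_3+c_3c_1=0.\tag{4}$$
Let $P=\nabla w$, so that $Px=\nabla_xw$. Then (2) and (4) give
$$\begin{aligned}dv_j&=J_jP+P^*J_j-(c_k+c_l)\,v_k\wedge v_l,\\-RJ_j&=c_j(J_jP+P^*J_j)+2c_kc_l\,v_k\wedge v_l.\end{aligned}\tag{5}$$
Write $P=S+A^++A^-$, with $S$ self-adjoint and $A^\pm\in\mathcal E^\pm$. The $\mathcal E^+$ component of the second equation is
$$-(W+\mathrm s/12)J_j=\big(\tfrac12c_j\operatorname{div}w+c_kc_l\langle w,w\rangle\big)J_j+c_j[J_j,A^+].\tag{6}$$

**Lemma 6.2.** *Let $\operatorname{div}W^+=0$, and let $W^+$ have three distinct constant eigenvalues. Then $\mathrm s$ is constant and $W^+$ is not parallel. Locally there are a vector field $w$ and distinct constants $c_j$, satisfying (4) and depending only on the eigenvalues, such that*
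$$\xi_j=c_jJ_jw,\qquad\langle w,w\rangle=1,\qquad A^+=0,\qquad\operatorname{div}w=4C/3,\tag{7}$$
*where $C=c_1+c_2+c_3$. In the Riemannian case $w$ and the $c_j$ are real.*

*Proof.* By (3), the above calculation applies with $c_j=1/(\lambda_l-\lambda_k)$. As $[J_j,A^+]\perp J_j$, equation (6) gives $A^+=0$. Put $b=\langle w,w\rangle$. Subtracting the coefficients in the equations (6) with indices $k$ and $l$, we get
$$c_j(c_k-c_l)\big(\tfrac12\operatorname{div}w-c_jb\big)=1.\tag{8}$$
Hence the $c_j$ are distinct.

Let $\delta=\sum c_j^2(c_k-c_l)$, so that $\sum c_j^3(c_k-c_l)=C\delta$. Summing (8) gives $b\delta=-3$. Summing it with the weights $c_j$ then gives $\operatorname{div}w=4bC/3$. Thus $b$ is a nonzero constant, the $\xi_j$ are nonzero, and $\mathrm s$ is constant by (6). Finally, replace $w$ by $w/\sqrt b$ and $c_j$ by $\sqrt b\,c_j$. ∎

In this situation we write $e_0=w$ and $e_j=J_jw$. By (2),
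$$dJ_j=(c_k+c_l)\,e_{0kl}.\tag{9}$$

**Lemma 6.3.** *Let $c_1,c_2,c_3$ be the three cube roots of a nonzero number. Suppose that a complex orthonormal frame satisfies $de_0=0$, $de_{123}=0$ and $dJ_j=-c_j\,e_0\wedge J_j$, where $J_j=e_{0j}+e_{kl}$. Then $WJ_j=-c_j^2J_j$, and the half of $W$ acting on the span of the $J_j$ is divergence-free.*

In fact, (9) holds, so $\xi_j=c_je_j$. Apply (6) to $w=e_0$, which is closed and divergence-free. Since $c_kc_l=c_j^2$ and $\sum c_j^2=0$, we obtain $\mathrm s=0$ and $WJ_j=-c_j^2J_j$. Condition (3) holds because $c_j(c_k^2-c_l^2)$ does not depend on $j$. ∎

## §7. The main structure theorem

**Theorem 7.1.** *Let $\operatorname{div}W=0$, and let $W^+$ have three distinct constant eigenvalues. Then either $g$ is Einstein, or $C=0$ and $\nabla w=0$ everywhere.*

*Proof.* Let $\rho_j$ be the $\mathcal E^-$ component of $RJ_j$. These forms represent the traceless Ricci tensor. Let $U$ be the open set on which they are not all zero. Remark 1.1 and the Bianchi identity, with $\mathrm s$ constant and $d^\nabla W^+=0$, give
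$$W\rho_j=\lambda_j\rho_j,\qquad d\rho_j=\xi_l\wedge\rho_k-\xi_k\wedge\rho_l.\tag{10}$$

Suppose that $\rho_2=\rho_3=0$ on an open set. Then $e_2\wedge\rho_1=e_3\wedge\rho_1=0$, so $\rho_1\in\mathcal E^-$ is a multiple of $e_{23}$, and hence zero. Thus at least two of the $\rho_j$ are nonzero on a dense subset of $U$. As $W^-$ is traceless, it has the eigenvalues $\lambda_1,\lambda_2,\lambda_3$ on $U$.

Lemma 6.2 therefore applies to $W^-$ on $U$, with the same $c_j$. We mark the resulting objects with primes. By (10), $\rho_j=c_j\mu_jJ_j'$ for some functions $\mu_j$. Self-adjointness of $R$ shows that the same $\mu_j$ arise when $\mathcal E^+$ and $\mathcal E^-$ are interchanged. Set
$$T_j=J_jJ_j',\qquad N=\textstyle\sum\mu_jT_j.$$
The $T_j$ are commuting self-adjoint involutions with $T_jT_k=T_l$. They have four mutually orthogonal common eigenlines: $L_0$, on which all $T_j=1$, and $L_j$, on which $T_j=1$ and $T_k=T_l=-1$. Note that $N\ne0$ on $U$.

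We need three formulae. The first is
$$S=\tfrac13C\,\mathrm{Id}-C\,w\otimes w+\textstyle\sum c_j\,e_j\otimes e_j+\tfrac12N.\tag{11}$$
Both sides have trace $4C/3$. By (5), the traceless part $S_0$ of $S$ is characterized by $c_j\{J_j,S_0\}=c_kc_l\beta_j-\rho_j$. The traceless part of the right-hand side also satisfies this, since $\{J_j,N\}=-2\mu_jJ'_j$ and
$$\{J_j,\,-C\,w\otimes w+\textstyle\sum_i c_i\,e_i\otimes e_i\}=-(c_k+c_l)\beta_j.$$
This proves (11). The same argument gives (11), with $N=0$, at points outside $U$.

Next, put $r_j=c_j\mu_j$. Applying $*$ and $J'_j$ to the second equation of (10), we get
$$dr_j=-(c_k+c_l)r_jw'-(c_lr_kT_l+c_kr_lT_k)w.$$
With $\gamma=c_1c_2c_3$, this becomes
$$c_j^2\,d\mu_j=\gamma\,[\mu_j(w+w')-T_jNw].\tag{12}$$
Interchanging $\mathcal E^+$ and $\mathcal E^-$, we conclude that $Nw=Nw'$.

Third, the metric connection $\nabla-\frac12\sum(\xi_j\otimes J_j+\xi'_j\otimes J'_j)$ makes the $T_j$ parallel, and hence also the unit sections of their common eigenlines. So, if $w$ is such a section and $w'=\varepsilon w$ on an open set, with $\varepsilon=\pm1$, then $J'_jw=\pm e_j$ and
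$$P=\tfrac12(1+\varepsilon)\textstyle\sum c_j\,e_j\otimes e_j,\qquad C=0.\tag{13}$$
Here $C=0$ follows by comparing the trace with (7).

Suppose that $w'=w$ on an open subset of $U$. Then $S'=S$, so (11) gives $\sum c_je_j\otimes e_j=\sum c_je'_j\otimes e'_j$. The $c_j$ being distinct and nonzero, $e'_j=\pm e_j$, that is, $T_jw=\pm w$. Now (13) and (11) give $N=0$, which is impossible.

Hence $w\ne w'$ on a dense subset of $U$, and $N$ is singular. Restrict to an open set on which $w\neq w'$ and each eigenvalue of $N$ vanishes either identically or nowhere. The union of such sets is dense in $U$. After changing the signs of two of the $J'_j$, if necessary, we have $N=0$ on $L_0$. Then $\mu_1+\mu_2+\mu_3=0$, and $N=2\mu_j$ on $L_j$.

*No $\mu_j$ vanishes.* Suppose that $\mu_1=0$, so $\mu_3=-\mu_2\ne0$. Equation (12) gives $Nw=0$ and
$$c_2^2\,d\mu_2=\gamma\mu_2(w+w')=c_3^2\,d\mu_2.$$
Here $c_2\ne c_3$, and $c_2\neq-c_3$ by (4). Thus $w'=-w$ and $S'=-S$. Since $\langle Sw,w\rangle=0$, formula (11) yields $C=0$. Also, $w$ lies in $\operatorname{Ker}N=\operatorname{Ker}(T_1-1)$, so $e_1'=e_1\in\operatorname{Ker}N$. Then (11) gives $Se_1=S'e_1=c_1e_1\ne0$, a contradiction.

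Consequently $\operatorname{Ker}N=L_0$, and $w-w'\in L_0$.

*The field $w$ lies in $L_0$.* Otherwise, say, $2\gamma\langle w,x\rangle=1$ for a local section $x$ of $L_1$. By (12),
$$d_x\mu_1=0,\qquad c_2^2\,d_x\mu_2=-\mu_3,\qquad c_3^2\,d_x\mu_3=-\mu_2.$$
As $\sum\mu_j=0$, we get $\mu_3/c_2^2+\mu_2/c_3^2=0$, so the ratios of the $\mu_j$ are constant. This contradicts $d_x\mu_1=0\ne d_x\mu_2$.

Thus $w,w'$ are different unit sections of $L_0$, and (13) applies with $\varepsilon=-1$. By continuity, $P=0$ on $U$, and $C=0$ if $U\neq\emptyset$.

At a point outside $U$, formula (11) and $\langle Sw,w\rangle=0$ give $C=0$ and $S=\sum c_je_j\otimes e_j\ne0$. So $U$ is the zero set of $P$, and is closed as well as open. ∎

## §8. The examples, and proofs in the diagonalizable case

In Examples 2.1 and 2.2, choose a complex orthonormal frame with $e_0\in\mathbf Cu$ and with the $e_j$ eigenvectors of $F$. Then $de_0=0$ and, respectively,
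$$de_j=c_j\,e_{0j}\qquad\text{or}\qquad de_j=c_j\,e_{kl},\tag{14}$$
where the $c_j$ are the eigenvalues of $F$ times a common nonzero factor. Lemma 6.3 applies to this frame, and also with $e_0,c_j$ replaced by $-e_0,-c_j$. It thus covers both halves of $W$, which are nonparallel by Lemma 6.2.

In the second case $e_0$ is parallel, and (5) gives $Re_{kl}=-2c_j^2e_{kl}$. Hence
$$\operatorname{Ric}e_0=0,\qquad\operatorname{Ric}e_j=2c_j^2e_j.\tag{15}$$

*Proofs of Theorems 3.1 and 4.1.* If $W^+$ has a repeated eigenvalue, it is parallel by Remark 6.1, which Theorem 4.1 excludes. In the Lorentzian case either $W=0$, or the real and imaginary parts of $J_1$ are parallel area forms of two orthogonal plane fields. The metric is then locally a product of surfaces. Since $\mathrm s$ is a nonzero constant, we obtain (b).

Let the eigenvalues be distinct. Theorems 5.1 and 6.1 of [7] state that a Lorentzian or neutral Einstein metric whose $W^+$ is nonparallel and diagonalizable, with constant eigenvalues, is locally given by Example 2.1. By Theorem 7.1 we may therefore assume that $P=0$ and $C=0$. By (4), the $c_j$ are then the cube roots of $c_1c_2c_3$. From (5) we get the second system in (14), and hence (15).

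The real operator $\operatorname{Ric}$ thus has four distinct constant eigenvalues. So conjugation permutes the fields $\pm e_j$ and preserves $e_0$ up to sign. The real fields in the complex Lie algebra spanned by $e_0,\dots,e_3$ therefore form a simply transitive Lie algebra $\mathbf Ru\oplus V$, with constant inner products and with $u\perp V$ central.

Write the bracket of $V$ as $F(v\times v')$, with $F$ real. By (14), $F$ is diagonal in the orthonormal basis $e_1,e_2,e_3$, with eigenvalues proportional to the $c_j$. It is thus self-adjoint, and its eigenvalues are the cube roots of $\det F\neq0$. By [7, Corollary A.3], a simply transitive Lie algebra of vector fields is locally that of the left-invariant fields on a Lie group. We obtain Example 2.2. ∎

*Proof of Corollary 5.2, assuming Theorem 5.1.* Apply Theorems 3.1, 4.1 and 5.1 to both local orientations. Only the case $\nabla W=0\ne W$ remains. By Lemma 6.2 and Remark 6.1, $\mathrm s$ is then constant, and locally there is a parallel skew-adjoint $J$ with $J^2=-\mathrm{Id}$. The tensor $T=\nabla\operatorname{Ric}$ is totally symmetric and satisfies $T(x,Jy,z)=-T(x,y,Jz)$. Moving $J$ cyclically through the three arguments gives $T=-T$. Hence $\nabla R=0$. ∎

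*Proof of Theorem 4.2.* On the domain $y>t>0$ in $\mathbf R^2$, put $\partial_\pm=\partial_y\pm\partial_t$, $\nu=\sqrt3/2$, and
$$A_\pm=\frac\nu t\Big(\frac{y+t}{y-t}\Big)^{\pm1}=\frac\nu t\pm\frac{2\nu}{y\mp t}.$$
Then $A_+A_-=\nu^2/t^2$ and $\partial_\pm A_\pm=\mp\nu/t^2$. These are the integrability conditions of the linear system
$$\partial_\pm\zeta^\pm=-(\nu/t)\,\zeta^\mp,\qquad\partial_\mp\zeta^\pm=A_\pm\,\zeta^\mp.$$
Solve it for 1-forms $\zeta^\pm$ which are combinations of $dx^1,dx^2$, with coefficients depending on $(t,y)$, and which are independent at one point. The system is traceless, so $\zeta^+\wedge\zeta^-$ is a nonzero constant multiple of $dx^1\wedge dx^2$. The metric
$$g=t^{-2}(dt^2-dy^2)+t\,\zeta^+\zeta^-$$
is neutral, and has the complex orthonormal coframe given by
$$e_0\pm ie_1=(-dt\pm dy)/t,\qquad e_2\pm ie_3=t^{1/2}e^{\pm\pi i/4}\zeta^\pm.$$

Clearly $de_0=0$, $de_{123}=0$ and $dJ_1=-e_0\wedge J_1$. For $\Theta_\pm=J_2\pm iJ_3=(e_0\pm ie_1)\wedge(e_2\pm ie_3)$, the equations for $\partial_\pm\zeta^\pm$ give
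$$d\Theta_\pm=e_0\wedge(\tfrac12\Theta_\pm-i\nu\,\Theta_\mp).$$
So Lemma 6.3 applies with $c_1=1$ and $c_{2,3}=-\frac12\pm i\nu$. For one orientation, $W^+$ is therefore divergence-free with distinct constant eigenvalues, and nonparallel by Lemma 6.2.

By §6, the oriented metric determines this frame up to finitely many choices. Local homogeneity would thus make its structure functions constant. But the coefficient of $(e_0+ie_1)\wedge(e_2-ie_3)$ in $d(e_2+ie_3)$ is the nonconstant function $itA_+/2$. ∎

## §9. The nondiagonalizable Lorentzian case

*Proof of Theorem 3.2.* Near the given point $W^+$ has the eigenvalues $2\lambda,-\lambda,-\lambda$, with $\lambda\ne0$, and
$$W^+=-\lambda\,\mathrm{Id}+\tfrac32\lambda\,J\otimes J+n\otimes n.$$
Here $J,n,m$ is a frame of $\mathcal E^+$ with $J^2=-\mathrm{Id}$, and $n,m$ are null and orthogonal to $J$.

Write $\nabla J=\eta\otimes n+\tau\otimes m$. The $m$ component of $d^\nabla W^+=0$ is $\tau\wedge J=0$. Hence $\tau=0$, which means that the line spanned by $n$ is parallel. The $J$ component now gives $dJ=0$.

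The curvature of $\mathcal E^+$ takes values in the stabilizer $n^\perp$ of this line, so $Rn=0$ and $\mathrm s=12\lambda$. In particular, $\lambda$ is real. By Remark 1.1, $R$ preserves the $2\lambda$-eigenspace of $W$, which is spanned by $J$ and $\bar J$.

The real and imaginary parts of $J$ are closed area forms of two orthogonal plane fields, one spacelike and one timelike. Both fields are therefore integrable, and the forms descend to the factors of the resulting local product decomposition. The images of $n$ and $\bar n$ meet in a parallel real null line within the timelike plane.

Choose coordinates $u,v$ on the timelike factor so that $du$ spans this line and the area form is $\pm\,du\wedge dv$. With a suitable sign of $v$,
$$g=2\,du\,dv+H\,du^2+h,\qquad\partial_vh=0,\qquad\operatorname{tr}_h\dot h=0,$$
where $h$ is a family of metrics on the other factor. Using indices $a,b$ for that factor, the nonzero covariant derivatives are, up to symmetry,
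$$\begin{aligned}\nabla_u\partial_v&=\tfrac12H_v\partial_v,&\nabla_u\partial_u&=\tfrac12[(H_u+HH_v)\partial_v-H_v\partial_u-\operatorname{grad}_hH],\\\nabla_u\partial_a&=\tfrac12(H_a\partial_v+\dot h_a^b\partial_b),&\nabla_a\partial_b&=\nabla^h_a\partial_b-\tfrac12\dot h_{ab}\partial_v.\end{aligned}$$

Since $R$ preserves the span of the two area forms, $\langle R(\partial_u,\partial_a)\partial_v,\partial_u\rangle$ and $\operatorname{Ric}_{ua}$ vanish. These equal $-H_{va}/2$ and $[H_{va}+(\operatorname{div}_h\dot h)_a]/2$. Thus $H_{va}=0$ and $\operatorname{div}_h\dot h=0$. With $K_1=H_{vv}/2$, and $K_2$ the curvature of $h$, we then have
$$\operatorname{Ric}=K_1g+(K_2-K_1)h+\Phi\,du^2,\qquad\Phi=-\tfrac12\Delta_hH-\tfrac14|\dot h|^2.$$

As $\mathrm s=2(K_1+K_2)$ is constant, $K_1$ and $K_2$ depend only on $u$, and $\operatorname{div}W=0$ is the Codazzi equation for $\operatorname{Ric}$. Its only nontrivial components are
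$$\dot K_2h+\tfrac12(K_2-K_1)\dot h=0,\qquad\Phi_a=\tfrac12(K_2-K_1)H_a.$$
The trace of the first equation shows that $K_1,K_2$ are constant. So $H=K_1v^2+f(u)v+H_0$, and a substitution $u=U(\tilde u)$, $v=\tilde v/U'$ removes $f$. This gives Example 2.3.

Conversely, the same formulae show that the metrics of Example 2.3 have $\operatorname{div}W=0$. Their parallel null line gives a parallel null line in $\mathcal E^+$, annihilated by $R$. Hence $-\mathrm s/12$ is a multiple eigenvalue of $W^+$. ∎

## §10. The Riemannian structure equations

By Remark 6.1, Theorem 5.1 will follow once we exclude three distinct eigenvalues. Assume that they occur, and apply Lemma 6.2.

By (4), $C^2=\sum c_j^2>0$. Rescaling $g$, and changing the signs of $w$ and the $c_j$ if necessary, we may assume that $C=18$. The distinct numbers $x_j=c_j/2-3$ then satisfy
$$\textstyle\sum x_j=0,\qquad\sum x_j^2=54,\qquad|x_j|<6,\tag{16}$$
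the last because $3(36-x_j^2)=(x_k-x_l)^2$.

Put $\kappa_j=6+x_j>0$. By (5) and (7), the self-dual parts of $de_0$ and $de_j$ are $0$ and $\kappa_jJ_j$. Thus
$$de_0=2\textstyle\sum_iz_i\beta_i,\qquad de_j=\kappa_jJ_j+\sum_iB_{ji}\beta_i\tag{17}$$
for some functions $z_i,B_{ji}$. The relation $\operatorname{div}e_0=24$ and the $e_{123}$ component of (9) give
$$\operatorname{tr}B=6,\qquad B_{lk}-B_{kl}=2z_j.\tag{18}$$
We write the symmetric part of $B$ as $2\,\mathrm{Id}+Q$, with $Q$ traceless.

From now on we use only (16)–(18). By direct differentiation they imply
$$dJ_j=(12-2x_j)e_{0kl},\qquad d\beta_i=-4z_ie_{123}+\textstyle\sum_j(2B_{ji}-24\delta_{ij})e_{0kl}.$$
They also give $\operatorname{div}e_0=24$. Since $e_{0kl}$ is exact, $\operatorname{div}e_j=0$.

Let $\partial_a$ be the derivative along $e_a$, for $a=0,\dots,3$. Denote by $\partial\cdot$ and $\partial\times$ the formal divergence and curl built from $\partial_1,\partial_2,\partial_3$. For an $\mathbf R^3$-valued function $\varphi$,
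$$d\big(\textstyle\sum\varphi_i\beta_i\big)=-\sum_j(\partial_0\varphi+\partial\times\varphi+24\varphi-2B\varphi)_j\,e_{0kl}-(\partial\cdot\varphi+4z\cdot\varphi)\,e_{123}.$$
Let $\varphi^0=2z$, let $\varphi^j$ be the $j$th row of $B$, and let $q_1,q_2,q_3$ be the standard basis of $\mathbf R^3$. Applying $d$ to (17), we obtain
$$\partial_0\varphi^a+\partial\times\varphi^a=2B\varphi^a-24\varphi^a+\theta^a,\qquad\partial\cdot\varphi^a=-4z\cdot\varphi^a,\tag{19}$$
where $\theta^0=0$ and $\theta^j=2(36-x_j^2)q_j$. In particular,
$$\partial_0B_{jj}+\partial_kB_{jl}-\partial_lB_{jk}=2\big[(6-B_{jj})^2+B_{jk}^2+B_{jl}^2-x_j^2\big].\tag{20}$$

Sum (20) over $j$. The left side becomes $2\,\partial\cdot z=-8|z|^2$, and the right side becomes $2(|Q|^2+2|z|^2-6)$. Hence
$$|Q|^2+6|z|^2=6.\tag{21}$$
So $B$ and $z$ are bounded. The eigenvalues of the traceless matrix $Q$ lie in $[-2,2]$, and therefore
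$$v\cdot Bv\ge0\quad\text{for all }v\in\mathbf R^3.\tag{22}$$

Identify $\mathbf R^3$ with the imaginary quaternions, and let $q_0=1$. Set
$$\psi=(\varphi^0,\ \varphi^1-2q_1,\ \varphi^2-2q_2,\ \varphi^3-2q_3).$$
Conditions (18) say that $\psi$ takes values in a fixed real subspace of $\mathbf H^4$. By (17), the structure functions of the frame are affine in $\psi$. By (19), $\sum q_a\partial_a\psi$ is a quadratic polynomial in $\psi$, and (21) reads $|\psi|^2=6$.

Proposition A.1 of the appendix now provides a solution of (17)–(18) on $U\times\mathbf R$, where $U$ is a 3-ball and $e_0=\partial/\partial\tau$ is the coordinate field of the factor $\mathbf R$.

## §11. Proof of Theorem 5.1

We show that no such solution on $U\times\mathbf R$ exists.

Fix a nonzero function $\chi\ge0$ with compact support in $U$, viewed as a function on $U\times\mathbf R$. Put $\sigma_j=\partial_j\tau$ and $\eta_j=\partial_j\chi$. By (17),
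$$[e_0,e_j]=-2z_je_0-\kappa_je_j-\textstyle\sum_iB_{ij}e_i.$$
Apply this to $\tau$ and $\chi$. With (22) we get
$$\tfrac12\partial_0|\sigma|^2\le-2z\cdot\sigma-\textstyle\sum\kappa_j\sigma_j^2,\qquad\tfrac12\partial_0|\eta|^2\le-\sum\kappa_j\eta_j^2.\tag{23}$$
Thus, on $\operatorname{supp}\chi\times[0,\infty)$, the function $\sigma$ is bounded and $\eta$ decays exponentially in $\tau$.

Let $\operatorname{Div}$ denote the divergence relative to the measure $e^{-24\tau}\mathrm{vol}$. Then $\operatorname{Div}e_0=0$ and $\operatorname{Div}e_j=-24\sigma_j$. In particular, this measure is the product of $d\tau$ with a measure on $U$.

Introduce the constants $a_j=7-x_j^2/9$. By (16), and since $\sum x_j^4=54^2/2$,
$$a_j>3,\qquad\textstyle\sum a_j=15,\qquad\sum a_ka_l=72,\qquad\sum a_jx_j^2=216.\tag{24}$$
Write $u_j=B_{lk}$ and $u'_j=-B_{kl}$, so that $u_j+u_j'=2z_j$. Define
$$Y=\big(\textstyle\sum a_jB_{jj}-72|\sigma|^2\big)e_0+\sum(a_lu_j+a_ku'_j)\,e_j.$$
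By (20) and (23), $\operatorname{Div}Y\ge I+\sum I_j$, where
$$\begin{aligned}I&=2\textstyle\sum a_j[(6-B_{jj})^2-x_j^2],\\I_j&=2a_lu_j^2+24(6-a_l)u_j\sigma_j+2a_ku_j'^2+24(6-a_k)u_j'\sigma_j+144\kappa_j\sigma_j^2.\end{aligned}$$

As $\sum(6-B_{jj})=12$, the Cauchy–Schwarz inequality and (24) give
$$I\ge\frac{288}{\sum a_j^{-1}}-432=4a_1a_2a_3-432=4\prod(a_j-3)=:\varepsilon>0.$$
Completing the squares in $u_j$ and $u_j'$ gives
$$I_j\ge72\sigma_j^2\Big[2\kappa_j-\frac{(6-a_k)^2}{a_k}-\frac{(6-a_l)^2}{a_l}\Big].$$
Put $y=a_j-3=\kappa_j(6-x_j)/9$, so that $0<y\le4\kappa_j/3$. By (24), $a_k+a_l=12-y$ and $a_ka_l=36-9y+y^2$. Therefore
$$\frac{(6-a_k)^2}{a_k}+\frac{(6-a_l)^2}{a_l}=y\,\frac{36-3y-y^2}{36-9y+y^2}\le\frac{3y}2\le2\kappa_j,$$
where the first inequality amounts to $5y^2-21y+36\ge0$. Hence $I_j\ge0$, and $\operatorname{Div}Y\ge\varepsilon$.

Integrate $\operatorname{Div}(\chi Y)=\chi\operatorname{Div}Y+d\chi(Y)$ over $U\times[0,T]$. The boundary terms are bounded independently of $T$, since $B$ and $\sigma$ are bounded. So is the integral of $d\chi(Y)$, by the decay of $\eta$. But the integral of $\chi\operatorname{Div}Y$ is at least a positive constant times $T$. This contradiction proves Theorem 5.1. ∎

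## Appendix. Extending solutions of constant length

Fix a real subspace $\mathcal V\subset\mathbf H^4$, affine functions $c_{ab}^d$ on $\mathbf H^4$, and a polynomial map $\mathcal P:\mathbf H^4\to\mathbf H^4$ of degree at most two. By a *solution* we mean a frame $e_0,\dots,e_3$ on a four-manifold, together with a $\mathcal V$-valued function $\psi$, such that
$$[e_a,e_b]=\textstyle\sum_dc_{ab}^d(\psi)e_d,\qquad D\psi=\mathcal P(\psi),\qquad|\psi|^2=6,\tag{25}$$
where $D=\sum q_a\partial_a$.

**Proposition A.1.** *If (25) has a solution, then it has one on $U\times\mathbf R$, with $U$ a 3-ball and $e_0=\partial/\partial\tau$.*

We will show that the jets of solutions have compact closure, prove a maximum principle on that closure, and deduce a uniform radius of analyticity. Lemma A.3 uses the classical Riquier–Janet ordering of derivatives. The final estimate is of Bernstein type, as in [1].

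Let $\partial^m\psi$ be the array of all derivatives $\partial_{a_1}\cdots\partial_{a_m}\psi$. The *jet* of a solution at a point is the sequence $(\partial^m\psi)_{m\ge0}$. Let $\Sigma$ be the closure, in the product topology, of the set of all jets of all solutions.

The operators $\partial_a$ and $\Box=\sum\partial_a^2$ act, by the chain rule, on smooth functions of finitely many jet coordinates. An identity between such functions which holds for all solutions also holds on $\Sigma$. Let $\mathbf k\subset\mathbf R$ be a countable field containing the coefficients of (25).

**Lemma A.2.** *The set $\Sigma$ is compact. For each $m\geq1$ there is an identity*
$$|\partial^m\psi|^2=\mathcal A_m\cdot\partial^m\psi+\mathcal B_m,\tag{26}$$
*where $\mathcal A_m,\mathcal B_m$ are polynomials over $\mathbf k$ in $\psi,\dots,\partial^{m-1}\psi$. Moreover, with $\Lambda>0$ independent of $m\ge0$,*
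$$|\Box\partial^m\psi|\le\Lambda\sum_{i=0}^m\binom{m+1}{i+1}|\partial^i\psi|\,|\partial^{m+1-i}\psi|.\tag{27}$$

*Proof.* Apply $\sum\bar q_a\partial_a$ to $D\psi=\mathcal P(\psi)$. This expresses $\Box\psi$ linearly in $\partial\psi$, with coefficients affine in $\psi$. Also, $[\Box,\partial_a]$ has the form $c(\psi)\partial^2+(\partial c(\psi))\partial$.

Commuting $\Box$ through $\partial^m$, we find that $\Box\partial^m\psi$ is a polynomial of order at most $m+1$, affine in $\partial^{m+1}\psi$. By Leibniz's rule, the number of its terms bounded by a fixed multiple of $|\partial^i\psi||\partial^{m+1-i}\psi|$ is at most a constant times
$$\binom mi+\sum_{r=1}^m\binom ri\le2\binom{m+1}{i+1}.$$
This gives (27).

Applying $\Box$ repeatedly to $|\psi|^2=6$ gives (26) by induction. Indeed, $\Box|\partial^m\psi|^2-2|\partial^{m+1}\psi|^2$ and $\Box(\mathcal A_m\cdot\partial^m\psi+\mathcal B_m)$ both have order at most $m+1$ and are affine in $\partial^{m+1}\psi$. Finally, (26) bounds each $\partial^m\psi$ in turn, so $\Sigma$ is compact. ∎

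In the exponential coordinates $y\mapsto\exp(\sum y^ae_a)$ of a solution, the Taylor coefficients of $\psi$ are the symmetrizations of $\partial^m\psi/m!$. The dual coframe at $y$ is $\omega(1)$, where
$$\frac{d\omega^d}{dt}=dy^d-\sum_{a,b}c^d_{ab}(\psi(ty))\,y^a\omega^b,\qquad\omega(0)=0.\tag{28}$$
All Taylor coefficients of the solution are thus universal polynomials in its jet. By continuity, every $p\in\Sigma$ is the jet of a formal power series solution.

Call $p\in\Sigma$ *exceptional* if two polynomials $f_1,f_2$ over $\mathbf k$, in the jet coordinates, vanish at $p$ and have linearly independent gradients $(\partial_af_i(p))_a$. In any solution the exceptional points lie in countably many submanifolds of codimension two. Hence the nonexceptional points are dense in $\Sigma$.

**Lemma A.3.** *Every nonexceptional $p\in\Sigma$ is the jet of an analytic solution.*

*Proof.* Consider the formal solution with jet $p$. If all polynomials over $\mathbf k$ vanishing at $p$ have zero gradient there, let $H$ be the whole formal space, and let $X_i=e_i$ for $0\le i\le3$. Otherwise choose such a polynomial $f$ and an index $a$ with $\partial_af(p)\ne0$. Then let $H$ be the formal hypersurface $f=0$, and let $X_i=e_i-(\partial_if/\partial_af)e_a$ for $i\ne a$.

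In both cases the $X_i$ form a frame of $H$. Since $p$ is nonexceptional, they preserve the ideal of rational functions over $\mathbf k$ which are regular and zero at $p$. Such functions therefore vanish identically on $H$. Moreover, the $X_i$ act as derivations of the field $\bigcup\mathbf F_m\subset\mathbf R$, where $\mathbf F_m$ is generated over $\mathbf k$ by the components of $Z_m=(\psi,\dots,\partial^m\psi)$ at $p$.

Choose $m_0$ so that the coefficients of the $X_i$ depend only on $Z_{m_0}$. The same then holds for the structure functions of the frame $X_i$. By (25), $DZ_m$ is a polynomial in $Z_m$. Nonzero quaternions being invertible, this determines the derivative of $Z_m$ transverse to $H$. So, for $m\ge m_0$, the arrays $\partial Z_m$ and $XZ_m$ are affine functions of each other over $\mathbf F_m$.

By induction on $n$, the field $\mathbf F_{m_0+n}$ is generated by the ordered derivatives $X^\alpha\zeta$ with $|\alpha|\le n$, where $\zeta$ ranges over the components of $Z_{m_0}$. Also, $\partial^{m_0+n}\psi$ is affine over $\mathbf F_{m_0+n-1}$ in those with $|\alpha|=n$. Here we use the fact that reordering the $X_i$ changes only terms of lower order.

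Order the $X^\alpha\zeta$ by $|\alpha|$, then by $\zeta$, then lexicographically in $\alpha$. Call one of them *dependent* if it is algebraic over the field generated over $\mathbf k$ by its predecessors. If $X^\alpha\zeta$ is dependent, apply $X_i$ to its minimal polynomial. This shows that the derivative obtained by raising $\alpha_i$ by one is an affine function, over $\mathbf F_{m_0+|\alpha|}$, of its own predecessors of the same order.

By Dickson's lemma, for large $n$ every dependent derivative of order $n$ arises in this way. With $m=m_0+n$, we can therefore write
$$\partial^m\psi(p)=v_0+\textstyle\sum_s t_sv_s,$$
where $v_0$ and the $v_s$ have entries in $\mathbf F_{m-1}$, and the $t_s$ are algebraically independent over $\mathbf F_{m-1}$. The coefficient of $t_s^2$ in (26) gives $|v_s|^2=0$. As $v_s$ is real, $v_s=0$. Thus $\mathbf F_m=\mathbf F_{m-1}$.

It follows that $Z=Z_{m-1}$ satisfies equations $X_iZ=G_i(Z)$ on $H$, with $G_i$ rational and regular at $p$. In the exponential coordinates of the frame $X_i$, the series $Z|_H$ solves an analytic ordinary differential equation along rays, and so converges. The $X_i$ converge on $H$ as well, by the analogue of (28). This settles the first case.

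In the second case, extend these coordinates by a formal coordinate $t$, with $H=\{t=0\}$ and $e_a=\partial/\partial t$. The equations $\partial_te_i=\sum_dc_{ai}^d(\psi)e_d$, together with $D\psi=\mathcal P(\psi)$ solved for $\partial_t\psi$, form a Cauchy–Kovalevskaya system with convergent initial data. Its unique formal solution therefore converges. ∎

**Lemma A.4.** *Every real polynomial $f$ in the jet coordinates has a minimum point on $\Sigma$ at which $\Box f\ge0$.*

*Proof.* We first construct barriers for the exceptional points. Given polynomials $f_1,f_2$ over $\mathbf k$, let $G$ be the Gram matrix of their gradients. Given a positive integer $N$, let $\chi\in[0,1]$ be a smooth function of $\det G$, equal to $0$ for $\det G\le1/(2N)$ and to $1$ for $\det G\ge1/N$. For $0<\delta\le1$, set
$$u=G^{-1/2}(f_1,f_2),\qquad r=(|u|^2+\delta^2)^{1/2},\qquad h_\delta=\chi^6(-\log r-\sqrt r)+\text{const},$$
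with a constant, independent of $\delta$, which makes $h_\delta\ge0$ on $\Sigma$.

On $\Sigma\cap\operatorname{supp}\chi$, the gradients of the two components of $u$ have Gram matrix $\mathrm{Id}+O(|u|)$. In the Euclidean $u$-plane, the Laplacian of $-\log r-\sqrt r$ is at most $-r^{-3/2}/4$. Hence
$$\Box h_\delta\le-\tfrac14\chi^6r^{-3/2}+O(\chi^4/r).$$
This is bounded above uniformly in $\delta$, since $\chi^4/r=(\chi^6r^{-3/2})^{2/3}$. Also, $h_\delta$ increases as $\delta$ decreases.

Enumerate these countably many families as $h_{i,\delta}$. Let $h_i$ be their limits as $\delta\to0$, and choose constants $C_i>0$ with $\Box h_{i,\delta}\le C_i$. A point is exceptional exactly when some $h_i$ is infinite there.

Suppose that the lemma fails. By compactness there is $\varepsilon>0$ such that $\Box f<-2\varepsilon$ wherever $f<\min f+\varepsilon$. Choose a nonexceptional point $q$ in that set, and numbers $\varepsilon_i>0$ with
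$$f(q)+\textstyle\sum\varepsilon_ih_i(q)<\min f+\varepsilon,\qquad\sum\varepsilon_iC_i<\varepsilon.$$
The functions $\tilde f_n=f+\sum_{i\le n}\varepsilon_ih_{i,1/n}$ increase to a lower semicontinuous function $\tilde f$. It attains its minimum at some $p\in\Sigma$, which is nonexceptional and has $f(p)<\min f+\varepsilon$.

By Lemma A.3, $p$ is the jet of a solution at the center of a coordinate ball $|y|\le\varrho$. We may take the ball so small that $\Box\tilde f_n<-\varepsilon$ on it for all $n$. For a small $\epsilon'>0$, independent of $n$, the function $\tilde f_n+\epsilon'|y|^2$ has no interior minimum. So
$$\tilde f_n(p)\ge\min_{|y|=\varrho}\tilde f_n+\epsilon'\varrho^2.$$
Letting $n\to\infty$, and using monotonicity and compactness, we get $\tilde f(p)\ge\min\tilde f+\epsilon'\varrho^2$, a contradiction. ∎

*Proof of Proposition A.1.* Fix $n$. For $\varrho\ge0$ put
$$b_m=\frac{\varrho^m|\partial^m\psi|}{m!},\qquad\Phi=\sum_{m=0}^nb_m^2,\qquad E^2=\sum_{m=1}^{n+1}m^2b_m^2.$$
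By Lemma A.4, $\Box\Phi\le0$ at some maximum point of $\Phi$ on $\Sigma$. There, (27) and Young's convolution inequality give
$$E^2\le\Lambda\varrho\sum_{m=0}^n(m+1)b_m\sum_{i=0}^m\frac{b_i}{i+1}\,(m+1-i)\,b_{m+1-i}\le2\Lambda\varrho\,(\sqrt6+2E)\,\Phi^{1/2}E.$$

If $\max\Phi=7$, then $E\ge1$ at that point, and this inequality forces $24\Lambda\varrho>1$. But $\max\Phi$ is continuous in $\varrho$ and equals $6$ at $\varrho=0$. Hence $\max\Phi<7$ for $\varrho=1/(24\Lambda)$ and every $n$. Therefore
$$|\partial^m\psi|\le(24\Lambda)^m\,m!\quad\text{on }\Sigma,\text{ for all }m\ge1.$$

Together with (28), this shows that every point of $\Sigma$ is the jet of an analytic solution on an exponential coordinate ball of one fixed radius. Analytic solutions with the same jet are locally isomorphic, again by (28).

Take an analytic solution and a small analytic 3-ball $U$ transverse to $e_0$. The flow of $e_0$ identifies a neighborhood of $U$ with a neighborhood of $U\times\{0\}$ in $U\times\mathbf R$. Using successive balls of the fixed radius, we continue the solution analytically to a product neighborhood of any segment $\{y\}\times[-T,T]$. These continuations agree on overlaps, by analyticity in $\tau$, and so define a solution on $U\times\mathbf R$. ∎

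## References

1. S. Bando, *Real analyticity of solutions of Hamilton's equation*, Math. Z. **195** (1987), 93–97.
2. A. Barnes, *Einstein spacetimes with constant Weyl eigenvalues*, arXiv:1409.4300.
3. J.-P. Bourguignon, *Les variétés de dimension 4 à signature non nulle dont la courbure est harmonique sont d'Einstein*, Invent. Math. **63** (1981), 263–286.
4. E. Calviño-Louzao, M. Ferreiro-Subrido, E. García-Río and R. Vázquez-Lorenzo, *Homogeneous four-manifolds with half-harmonic Weyl curvature*.
5. G. Catino and D. Dameno, *Conformal Kähler rigidity of Einstein four-manifolds*, arXiv:2607.21538.
6. A. Derdzinski, *Einstein metrics in dimension four*, Handbook of Differential Geometry, vol. I, North-Holland, 2000, 419–707.
7. A. Derdzinski, *Curvature-homogeneous indefinite Einstein metrics in dimension four: the diagonalizable case*, arXiv:math/0211248.
8. J. J. Ferrando and J. A. Sáez, *Vacuum type I spacetimes and aligned Papapetrou fields: symmetries*, arXiv:gr-qc/0309124.
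9. A. S. Galaev and T. Leistner, *On the local structure of Lorentzian Einstein manifolds with parallel distribution of null lines*, Classical Quantum Gravity **27** (2010), 225003. (The Einstein case of the normal form in Example 2.3.)
10. E. García-Río, R. Rodríguez-Gigirey and R. Vázquez-Lorenzo, *Four-dimensional pp-wave Lie groups and harmonic curvature*, arXiv:2602.08650.
11. K. Honda and K. Tsukada, *Three-dimensional conformally flat homogeneous Lorentzian manifolds*, J. Phys. A **40** (2007), 831–851.
12. J. Lewandowski, *Reduced holonomy group and Einstein equations with a cosmological constant*, Classical Quantum Gravity **9** (1992), L147–L151.
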